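# Exact instability domain and nonlinear threshold for zoning in the growth of solid solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary-reaction-diffusion model of oscillatory zoning is analyzed without asymptotic approximations. Its linear instability domain is obtained in closed form for all parameter values. A Lyapunov functional then shows that uniform growth recovers from perturbations of any size, in one, two or three dimensions, whenever $\theta+\max\{\theta,\phi\}<\Omega$. Here $\theta$ is the nonideality, $\phi$ the asymmetry, and $\Omega\ge4$ an explicit function of the mean composition. In particular, zoning is impossible if $\theta<2$ and $\theta+\phi<4$, and beyond either line periodic zoning exists under suitable growth conditions. For $\phi\le\theta$ the threshold $\Omega$ is exact at every composition. Stationary stripes appear on the crystal face just above it, although uniform growth is still linearly stable.

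## I. Introduction

Many minerals consist of concentric layers of alternating composition [1]. This oscillatory zoning (OZ) also develops under steady laboratory conditions, for example in calcite [2] and in (Ba,Sr)SO$_4$ [3], so it can be self-organized. Ortoleva [4] attributed it to feedback in the attachment kinetics. L'Heureux and Jamtveit [5] modeled the sulfate system along these lines, using a boundary layer approximation.

Kalischewski, Lubashevsky and Heuer [6] kept the full diffusion problem and found an instability when the nonideality $\theta$ exceeds 2. Lubashevsky, Mues and Heuer [7] discovered a second route, driven by the asymmetry $\phi$ of the end-members. They described the instability boundary by two implicit equations. These were solved for infinite flux and, region by region, for a large kinetic contrast $\Delta$, where the boundary approaches the line $\theta+\phi=4$. A two-dimensional version was later studied by mode analysis and simulation [8].

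These works concern infinitesimal perturbations or individual simulated runs. They leave open whether a material on the stable side can become zoned after a finite disturbance. To our knowledge no global stability result is available for this model.

The present paper has three aims. First, we solve the linear problem exactly, for every contrast, composition and flux (Sec. III). Second, and mainly, we prove an explicit criterion for global stability of the full nonlinear model (Sec. IV). Third, we construct periodic and striped solutions that show where the criterion is sharp (Sec. V). All results are analytical.

## II. Model

### A. Model equations

Two species $i=1,2$ diffuse in the layer $0<z<L\le\infty$ above a crystal face $\Sigma$. Their concentrations $C_i$ and the mole fraction $\chi$ of species 1 in the surface obey [6,7]

$$
\begin{gathered}
\partial_tC_i=D_i\nabla^2C_i,\qquad D_i\partial_zC_i|_{z=L}=G_i,\qquad
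D_i\partial_zC_i|_{z=0}=R_i:=\frac{aC_i|_{z=0}}{\tau_i(\chi)},\\
\partial_t\chi=a^2[(1-\chi)R_1-\chi R_2].
\end{gathered}\tag{1}
$$

Here $a$ is the lattice size, $G_i>0$, and

$$
\tau_1\propto e^{-\theta_1\chi},\qquad \tau_2\propto e^{\theta_2\chi},\qquad
\theta_1=\theta+\phi,\qquad \theta_2=\theta-\phi,\qquad \theta,\phi\ge0 .
$$

In the 1D model of Refs. [6,7], $\Sigma$ is a point. We also allow $\Sigma$ to be periodic in one or two lateral directions, with the same local laws at each point and no lateral transport within the surface.

Steady growth has the composition $\chi_*=G_1/G$, where $G=G_1+G_2$. By *growth conditions* we mean $G$, the $D_i$ and the prefactors of the $\tau_i$.

### B. Dimensionless form and thresholds

From now on $\tau_i$ means $\tau_i(\chi_*)$. Write $C_i=G_i(z/D_i+\tau_iu_i/a)$ and define

$$
\ell_i=\frac{D_i\tau_i}{a},\qquad
\Delta^2=\sqrt{\frac{D_1}{D_2}}\,\frac{\tau_1}{\tau_2},\qquad
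g=\sqrt{D_1D_2}\,\tau_1\tau_2G,
$$

$$
x=\chi-\chi_*,\qquad k_1=e^{\theta_1x},\qquad k_2=e^{-\theta_2x},\qquad
K=\frac{\chi(1-\chi_*)}{(1-\chi)\chi_*}.
$$

We measure time in units of $\sqrt{D_1D_2}\,\tau_1\tau_2/a^2$ and keep the symbol $D_i$ for the rescaled diffusivities. Then $\ell_1/\sqrt{D_1}=\Delta$ and $\ell_2/\sqrt{D_2}=1/\Delta$. With $c_i=u_i|_{z=0}$ and $\rho_i=k_ic_i$, the model reads

$$
\partial_tu_i=D_i\nabla^2u_i,\qquad \ell_i\partial_zu_i|_{z=0}=\rho_i-1,\qquad \partial_zu_i|_{z=L}=0,\tag{2}
$$

$$
\partial_t\chi=g\chi_*(1-\chi)(\rho_1-K\rho_2).\tag{3}
$$

Steady growth is $u_i=1$, $\chi=\chi_*$.

We consider weak solutions with bounded $u_i$, $C_i\ge0$ and $0\le\chi\le1$. Such initial data determine a unique solution for all times. Indeed, (2) is linear for given $\chi$, with bounded $k_i$. Solving (2) and (3) in turn is a contraction on short time intervals, because the boundary heat kernel has the integrable singularity $t^{-1/2}$. The maximum principle preserves the bounds.

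Three numbers organize the results:

$$
\omega=\theta+\max\{\theta,\phi\},\qquad
\Omega=\min_{0<\chi<1}\frac{\ln K(\chi)}{\chi-\chi_*},\qquad
\Omega_{\rm lin}=\frac1{\chi_*(1-\chi_*)} .\tag{4}
$$

Since $(\ln K)'=1/[\chi(1-\chi)]$, we have $4\le\Omega\le\Omega_{\rm lin}$. Both inequalities are strict unless $\chi_*=1/2$. An explicit form of $\Omega$ is given in Eq. (22).

## III. The instability domain

### A. The eigenvalue problem

Take the 1D model with $L=\infty$ and perturbations proportional to $e^{s^2t}$, $\operatorname{Re}s>0$. Linearizing (2) and (3) gives the dispersion relation of Refs. [6,7],

$$
\frac{s^2}{g}=-1+\frac1{\Omega_{\rm lin}}\left[\theta_1\frac{\Delta s}{1+\Delta s}+\theta_2\frac{s/\Delta}{1+s/\Delta}\right].\tag{5}
$$

Clearing denominators yields

$$
P(s):=s^4+\sigma s^3+(1+gr)s^2-gbs+g=0,\tag{6}
$$

$$
\sigma=\Delta+\frac1\Delta,\qquad r=1-\frac{2\theta}{\Omega_{\rm lin}},\qquad
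b=\frac{\theta_1\Delta+\theta_2/\Delta}{\Omega_{\rm lin}}-\sigma .
$$

Growing modes are the roots with $|\arg s|<\pi/4$. Following the classical D-partition method, we map the boundary of this sector to the $(g,b)$ plane.

Since $P(0)\neq0$, a root on the boundary has the form $s=\xi(1\pm i)/2$ with $\xi>0$. The $s^3$ and constant coefficients then force

$$
P=(s^2-\xi s+\xi^2/2)\,\big(s^2+(\sigma+\xi)s+2g/\xi^2\big).\tag{7}
$$

Comparing the other two coefficients gives, with $Q=\xi^2+2\sigma\xi+2$,

$$
g=g(\xi):=\frac{\xi^2Q}{2(2-r\xi^2)},\qquad
b=B(\xi):=\frac2\xi-\frac{(2-r\xi^2)(\xi+\sigma)}{Q}.\tag{8}
$$

Let $\xi_\infty=\sqrt{2/r}$ for $r>0$ and $\xi_\infty=\infty$ otherwise. On $(0,\xi_\infty)$ the function $g(\xi)$ increases from 0 to $\infty$. Each flux therefore has exactly one neutral value of $b$, and the number of growing modes can change only there.

For $|b|\to\infty$ one root behaves as $1/b$ and the other three satisfy $s^3\simeq gb$. Two roots lie in the sector for $b\to+\infty$, and none for $b\to-\infty$. This proves the following.

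**Theorem 1.** *Let $\xi\in(0,\xi_\infty)$ solve $g(\xi)=g$. There are exactly two growing modes, counted with multiplicity, if $b>B(\xi)$, and none otherwise.*

### B. Structure of the domain

Since $\sigma\ge2$, we can factor $Q=(\xi+e_1)(\xi+e_2)$ with $e_j>0$. Then

$$
B(\xi)=\sum_{j=1,2}\left[\Big(\frac1\xi-\frac1{\xi+e_j}\Big)+\frac r2\,\frac{\xi^2}{\xi+e_j}\right].\tag{9}
$$

The term in parentheses is positive, decreasing and strictly convex. The function $\xi^2/(\xi+e_j)$ is positive, increasing and convex. So $B$ falls from $+\infty$ to $-\infty$ if $r<0$, and it is positive and strictly convex if $r\ge0$. For $r>0$,

$$
B(\xi_\infty)=\sqrt{2r},\qquad B'(\xi_\infty)=r(\xi_\infty^2-2)/Q .
$$

Let $b_m=\inf B$. Let $g_-$ and $g_+$ be the fluxes at the smaller and, if it exists, the larger root of $B(\xi)=b$. Since $r\le1$, the following list is complete.

| Parameters | Unstable fluxes |
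|---|---|
| $r<0$ | $g>g_-$ |
| $r\ge0$ and $b\le b_m$ | none |
| $0<r<1$ and $b_m<b<\sqrt{2r}$ | $g_-<g<g_+$ |
| $r\ge0$, $b>b_m$ and $b\ge\sqrt{2r}$ | $g>g_-$ |

For $r=0$ and $r=1$ one has $b_m=\sqrt{2r}$. For $0<r<1$ the condition $B'=0$ is linear in $r$. It gives the boundary as a rational curve with parameter $\xi>\sqrt2$:

$$
r=\frac{4[\sigma\xi^3+(\sigma^2+3)\xi^2+4\sigma\xi+2]}{\xi^3[\xi^3+4\sigma\xi^2+(2\sigma^2+6)\xi+4\sigma]},\qquad b_m=B(\xi).\tag{10}
$$

For $\Delta>1$ and $r\ge0$, instability at some flux is thus equivalent to

$$
\phi>\phi_c=\frac{\Omega_{\rm lin}(b_m+\sigma)-\sigma\theta}{\Delta-1/\Delta}.\tag{11}
$$

Replacing $b_m$ by $\sqrt{2r}$ returns the infinite-flux curve of Ref. [7]. The bounded window of unstable fluxes found there is seen to exist for every $\Delta>1$ and every $0<r<1$.

It also follows that *steady growth is linearly unstable for some growth conditions if and only if $\omega>\Omega_{\rm lin}$.* If $\omega\le\Omega_{\rm lin}$, then $r\ge0$ and $b\le0$. Otherwise either $r<0$, or $b\to\infty$ as $\Delta\to\infty$.

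Lateral modes and finite $L$ do not lower this threshold. For a growth rate $\gamma$ and lateral wave number $\kappa$, the left side of (5) becomes $\gamma/g$. The fractions in the bracket become $Z_i/(1+Z_i)$, where

$$
Z_i=\ell_ip_i\tanh(p_iL),\qquad p_i^2=\kappa^2+\gamma/D_i .
$$

If $\operatorname{Re}\gamma\ge0$, then $\operatorname{Re}Z_i\ge0$, so these fractions have real parts in $[0,1)$. For $\omega\le\Omega_{\rm lin}$ the right side then has negative real part, a contradiction.

## IV. The domain of global stability

### A. Lyapunov functional

**Theorem 2.** *Let $\omega<\Omega$. The following holds for all growth conditions, every $\Sigma$ and every $L\le\infty$.*

*(i) If $u_i-1$ is initially square integrable, which is automatic for $L<\infty$, then $\chi\to\chi_*$ and $c_i\to1$ uniformly on $\Sigma$.*

*(ii) Steady growth is the only bounded solution that is stationary or periodic in time.*

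We use a functional of Lur'e type, a bulk energy plus an integral over the surface variable [9]. Related absolute stability methods have been applied to a scalar heat equation with feedback [10]. The work lies in choosing the ingredients so that they reach the threshold $\Omega$.

**Lemma.** *Let $\omega<\Omega$, and let $J\subset(0,1)$ be a closed interval with $\chi_*$ in its interior. There are nondecreasing Lipschitz functions $f_1,f_2$ with $f_i(1)=0$, and continuous functions $h,m$ on $J$, such that*

$$
\Gamma:=\sum_i(\rho_i-1)f_i(\rho_i/k_i)-h(\chi)(\rho_1-K\rho_2)\ \ge\ m(\chi)\tag{12}
$$

*for all $\rho_1,\rho_2\ge0$ and $\chi\in J$. Here $m\ge0$, and $m$ vanishes only at $\chi_*$.*

Given the lemma, put $\Phi_i(u)=\int_1^uf_i\ge0$ and

$$
V=\sum_i\frac{\ell_i}{D_i}\int\Phi_i(u_i)+\int_\Sigma W(\chi),\qquad W'=\frac{h}{g\chi_*(1-\chi)},
$$

where the first integral runs over the layer. As long as $\chi\in J$, integration by parts in (2), together with (3), gives

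$$
\frac{dV}{dt}=-\sum_i\ell_i\int f_i'(u_i)|\nabla u_i|^2-\int_\Sigma\Gamma\ \le\ -\int_\Sigma m(\chi).\tag{13}
$$

The two routes to OZ need different choices of $f_i$ and $h$. In both we write $\alpha=1/k_1$, $\beta=1/k_2$ and

$$
\begin{aligned}
p&=\frac{K(1-\alpha)}{K-1}=(1-\chi_*)\,\chi\int_0^{\theta_1}e^{-vx}dv,\\
q&=\frac{\beta-1}{K-1}=\chi_*(1-\chi)\int_0^{\theta_2}e^{vx}dv .
\end{aligned}\tag{14}
$$

### B. The asymmetry route, $\phi>\theta$

Here $\theta_2<0$ and $\omega=\theta_1<\Omega$. By (4), $0\le p<1$.

Take $f_1(c)=c-1$ and $h=1-1/K$. Define $f_2$ by $f_2(\beta(\chi))=1-K(\chi)$ for $\chi\in J$, and continue it by constants. It is nondecreasing, because both $\beta$ and $1-K$ decrease with $\chi$. Monotonicity gives

$$
(\rho_2-1)f_2(\beta\rho_2)\ge(\rho_2-1)f_2(\beta)=(\rho_2-1)(1-K).\tag{15}
$$

After this substitution $\rho_2$ cancels from $\Gamma$. Using $\alpha=(1-p)+p/K$ we obtain

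$$
\begin{aligned}
\Gamma&\ge(\rho_1-1)(\alpha\rho_1-1)+\frac{(K-1)(K-\rho_1)}{K}\\
&=\frac pK(\rho_1-K)^2+\frac{1-p}{K}\big(K\rho_1^2+\rho_1+K^2-3K\rho_1\big).
\end{aligned}
$$

By the inequality of arithmetic and geometric means, the last bracket is nonnegative and vanishes only for $\rho_1=K=1$. The minimum of the last term over $\rho_1\ge0$ serves as $m(\chi)$.

### C. The nonideality route, $\phi\le\theta$

Now $\theta_1,\theta_2\ge0$ and $\theta_1+\theta_2=\omega<\Omega$. We use nothing else, so the species may be exchanged and we can assume $\chi_*\le1/2$.

Take $f_1(c)=\mu(c-1)$ and $f_2(c)=c-1$, with $\mu>0$ to be fixed. The sum in (12) is then a strictly convex quadratic function of $(\rho_1,\rho_2)$. Let $m$ be its minimum on the line $\rho_1=K\rho_2$, and let $h$ be the corresponding Lagrange multiplier. Then (12) holds, and minimizing gives

$$
m=\frac{(K-1)^2\,[\,4\mu(1-p)(1-q)-(\mu p+q)^2\,]}{4(\mu\alpha K^2+\beta)} .
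$$

We need one $\mu$ that makes the square bracket positive for all $\chi$.

By (14), $p$ increases strictly with $\theta_1$, and $q$ with $\theta_2$. It therefore suffices to treat larger exponents $\theta_1,\theta_2>0$ with $\theta_1+\theta_2=\Omega$, and to prove for them that $p+q\le1$ and

$$
(\mu p+q)^2\le4\mu(1-p)(1-q).\tag{16}
$$

By continuity we may assume $x\ne0$.

Put $E=e^{\Omega x}=\beta/\alpha$ and $d=\ln(K/E)$. By (4), $d$ is zero or has the sign of $x$. Hence

$$
1-p-q=\alpha\,\frac{K-E}{K-1}\ge0 .
$$

**Choice of $\mu$.** Let the minimum in (4) be attained at $\chi_t$, and write $K_t=K(\chi_t)$. If $\chi_*=1/2$, then $\chi_t=1/2$. If $\chi_*<1/2$, the chord slope in (4) has a negative derivative at $\chi_*$ and diverges at 0 and 1. The minimizing chord is then tangent to $\ln K$ at $\chi_t\neq\chi_*$. Moreover $\chi_t>1/2$, because $\ln K$ is strictly concave on $(0,1/2]$. In both cases

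$$
\Omega=\frac1{\chi_t(1-\chi_t)},\qquad K_t=e^{\Omega(\chi_t-\chi_*)} .
$$

We choose $\mu=q(\chi_t)/p(\chi_t)$ and define $Y$ by $e^Y=\mu p/q$.

Inequality (16) is equivalent to $pq\sinh^2(Y/2)\le1-p-q$, that is, to

$$
(1/\alpha-1)(\beta-1)\sinh^2(Y/2)\le(K-1)(1-E/K).
$$

The prefactor on the left equals $E+1-(1/\alpha+\beta)$ and is at most $(\sqrt E-1)^2$.

By (14), $p/q$ is $K$ times a ratio of two integrals, and the logarithmic derivative of this ratio lies in $(-\Omega,0)$. So $Y$ lies between $Y_1=\ln(K/K_t)$ and $Y_1-\Omega(\chi-\chi_t)=d$. Since $\sinh^2$ is convex, it remains to prove

$$
(\sqrt E-1)^2\sinh^2(Y/2)\le(K-1)(1-E/K)\tag{17}
$$

at the two endpoints $Y=d$ and $Y=Y_1$.

**The endpoint $Y=d$.** Here $\sinh^2(d/2)=(K-E)^2/(4KE)$, so (17) follows from

$$
(\sqrt E-1)^2\,|K-E|/E\le4|K-1| .
$$

For $K\ge E>1$ this holds because $(\sqrt E-1)^2<E$ and $K-E<K-1$. For $K\le E<1$ it holds because $(\sqrt E-1)^2<1$ and $1-K/E\le1-K$.

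**The endpoint $Y=Y_1$.** Introduce

$$
\lambda=2\chi_t-1,\qquad y=\tfrac12\Omega(\chi-\chi_t),\qquad
\eta=\tfrac12\Omega(\chi_t-\chi_*),\qquad \delta=y+\eta,
$$

and the functions $S(y)=(\sinh y)/y$ and $\mathcal L(y)=S'/S=\coth y-1/y$. Set

$$
M_+(y)=\frac{\chi}{\chi_t}=1+(1-\lambda)y,\qquad M_-(y)=\frac{1-\chi}{1-\chi_t}=1-(1+\lambda)y .
$$

Then $K/K_t=M_+/M_-$, $E/K_t=e^{2y}$ and $\sqrt E=e^\delta$. Direct substitution gives

$$
\begin{gathered}
\sinh^2\frac{Y_1}2=\frac{y^2}{M_+M_-},\qquad K-1=\frac{2\delta}{M_+(-\eta)\,M_-(y)},\\
1-\frac EK=\frac{2e^yy^2S(y)\,[\mathcal L(y)+\lambda]}{M_+}.
\end{gathered}\tag{18}
$$

At $\chi=\chi_*$ we have $y=-\eta$ and $E=K$. Hence $\lambda=\mathcal L(\eta)$, and so $M_+(-\eta)=e^{-\eta}/S(\eta)$. Also $(\sqrt E-1)^2=e^\delta\delta^2S(\delta/2)^2$. Inequality (17) therefore reduces to

$$
S(\delta/2)^2\le4T,\qquad T=\frac{S(y)S(\eta)\,[\mathcal L(y)+\mathcal L(\eta)]}{\delta}.\tag{19}
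$$

Insert $S(y)=\frac12\int_{-1}^1e^{vy}dv$ and symmetrize under $(v,v')\to(v',v)$ and $(v,v')\to(-v,-v')$. This gives

$$
T=\frac1{4\delta}\int_{-1}^1\!\int_{-1}^1(v+v')\sinh\frac{(v+v')\delta}2\,\cosh\frac{(v-v')(y-\eta)}2\,dv\,dv' .\tag{20}
$$

Thus $T$ increases with $|y-\eta|$ at fixed $\delta$. Note that $\delta=\Omega x/2>-\Omega_{\rm lin}\chi_*/2\ge-1$, so two cases remain.

Suppose $|\delta|\le4$. Comparison with $y=\eta=\delta/2$ gives

$$
T\ge S(\delta/2)^2\,\frac{\mathcal L(\delta/2)}{\delta/2}.
$$

The function $\mathcal L(v)/v=\sum_{n\ge1}2/(v^2+n^2\pi^2)$ decreases with $|v|$, and $\mathcal L(2)/2>1/4$. So (19) holds.

Suppose $\delta>4$. From $M_->0$ we have $y<1/(1+\lambda)\le1$. Hence $\eta>3$, $\lambda>1-1/\eta>2/3$, and therefore $y<3/5$. By (20), $T$ is at least its value at $y=3/5$, $\eta=\delta-3/5>3.4$. At that point $S'(y)\ge0.2$, $S(y)\ge1.06$, $\mathcal L(\eta)>0.7$ and $S(\eta)>0.998\,e^{\eta}/(2\delta)$. With $e^{-3/5}>0.548$ we find

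$$
4T>2\,(0.942)(0.998)(0.548)\,\frac{e^\delta}{\delta^2}>\frac{e^\delta}{\delta^2}>S(\delta/2)^2 .\tag{21}
$$

This proves (19) and completes the proof of the lemma.

The same formulas give the threshold explicitly, with parameter $\eta\ge0$:

$$
\Omega=\frac4{1-\mathcal L(\eta)^2},\qquad
\min\{\chi_*,1-\chi_*\}=\frac{1+\mathcal L(\eta)}{2}\,\frac{e^{-\eta}}{S(\eta)} .\tag{22}
$$

For $\chi_*\to0$ it grows as $\ln(1/\chi_*)$, whereas $\Omega_{\rm lin}$ grows as $1/\chi_*$.

### D. Convergence to steady growth

Let $0<k_-\le k_i\le k_+$ for $0\le\chi\le1$. Since $c_i\ge0$, the maximum principle confines $u_i$ between two solutions of (2) with $k_i$ replaced by the constants $k_\pm$. Their boundary values tend to $1/k_\pm$. After a finite time, therefore, $1/(2k_+)\le c_i\le2/k_-$. The right side of (3) then points inward near $\chi=0$ and $\chi=1$, at a speed bounded from below. So after a further finite time $\chi$ stays in a closed interval $J\subset(0,1)$, and the lemma applies.

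In case (i), $V$ is finite and bounded below. By (13), $\int_\Sigma m(\chi)$ is integrable in time. It is also uniformly continuous, since $\partial_t\chi$ is bounded. It therefore tends to zero, and $\chi\to\chi_*$ in $L^1(\Sigma)$.

Next, $w_i=u_i-1$ satisfies $\ell_i\partial_zw_i-w_i=F_i:=(k_i-1)c_i$ at $z=0$. The forcing $F_i$ is bounded and tends to zero in $L^1(\Sigma)$. By Duhamel's formula,

$$
c_i(t)-1=o(1)-\int_0^t\Pi_i(t')\,e^{t'D_i\nabla_\Sigma^2}F_i(t-t')\,dt',
$$

where the boundary response $\Pi_i\ge0$ of the 1D problem has integral one. For $t'>0$ the lateral heat flow maps $L^1$ to $L^\infty$. Dominated convergence gives $c_i\to1$ uniformly.

Finally, for $c_i=1$ the right side of (3) has the sign of $e^{2\theta x}-K$. This is strictly opposite to the sign of $x$, because $2\theta<\Omega$. Hence $\chi\to\chi_*$ uniformly, which proves (i).

For (ii) with $L<\infty$, apply (i). For $L=\infty$, every nonconstant Fourier mode in time and along $\Sigma$ decays exponentially in $z$, and the constant mode does not depend on $z$. We may thus integrate the balance behind (13) over one period in a finite layer and let its thickness tend to infinity. The result is $\iint m(\chi)\le0$. So $\chi=\chi_*$ almost everywhere, and the last two steps finish the proof. ∎

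### E. Ideal solutions with more end-members

The asymmetry result extends to any number of species. Let

$$
\partial_t\chi_j=a^2\Big(R_j-\chi_j\sum_kR_k\Big),\qquad 1/\tau_j\propto e^{\phi X},\qquad X=\sum_j\epsilon_j\chi_j .
$$

Here the interaction constants are shifted and scaled by their spread $\phi$, so that $\min\epsilon_j=0$ and $\max\epsilon_j=1$.

Then $X$ obeys (3), with $\rho_1$ and $\rho_2$ replaced by averages of the $\rho_j$. The weights are $\epsilon_j\chi_{j*}/X_*$ and $(1-\epsilon_j)\chi_{j*}/(1-X_*)$, respectively. Assign to species $j$ the combination of $\Phi_1$ and $\Phi_2$ with these two weights. Since $(\rho-1)(\alpha\rho-1)$ is convex in $\rho$ and the bound (15) is linear, (13) remains valid.

Thus $X\to X_*$ and $c_j\to1$, and then $\chi_j\to\chi_{j*}$, whenever $\phi$ is below the value of $\Omega$ at $X_*$. A spread $\phi<4$ always suffices.

## V. Nonlinear patterns beyond the threshold

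### A. Periodic zoning

**Theorem 3.** *In the 1D model with $L=\infty$, a branch of nonconstant time-periodic solutions emerges from steady growth at each of the fluxes $g_\pm$ of Sec. III B. In particular, periodic zoning exists for suitable growth conditions whenever $\omega>\Omega_{\rm lin}$.*

The continuous spectrum of the diffusion problem touches zero. We therefore reduce the problem to the boundary, as Pelz and Scheel [11] did for a scalar equation.

Let $\nu$ be the frequency, and let $\partial^{1/2}$ multiply the $n$th harmonic in the phase $\nu t$ by $\sqrt{in}$. Bounded periodic solutions of (2) are those with

$$
\Delta\sqrt\nu\,\partial^{1/2}c_1=1-\rho_1,\qquad \Delta^{-1}\sqrt\nu\,\partial^{1/2}c_2=1-\rho_2 .
$$

Together with (3), this is a smooth equation from $H^{3/2}\times H^{3/2}\times H^2$ to $(H^1)^3$ on the circle. Its linearization is Fredholm of index zero. It acts on the $n$th harmonic by a $3\times3$ matrix with determinant $P(\sqrt{in\nu})$, whose block for $(c_1,c_2)$ is invertible. By (7), at a neutral point with $\nu=\xi^2/2$ the matrix is singular only for $n=\pm1$.

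Fix the phase so that the first harmonic of $\chi$ is a real number $A$. Lyapunov–Schmidt reduction, followed by division by $A$, leaves one smooth complex equation,

$$
P(\sqrt{i\nu})+O(A)=0 .
$$

The implicit function theorem solves it for $(\nu,g)$ if $\partial_\xi P$ and $\partial_gP$, taken at $s=\xi(1+i)/2$, are linearly independent over the reals.

The numbers $\partial_gP=1+rs^2-bs$ and $\partial_bP=-gs$ are independent, because

$$
\operatorname{Im}\big[\bar s(1+rs^2)\big]=-\xi(2-r\xi^2)/4\ne0 .
$$

Differentiation along the curve (8) gives $\partial_\xi P+g'\,\partial_gP+B'\,\partial_bP=0$. So the required condition is $B'(\xi)\ne0$. By the monotonicity and convexity found in Sec. III B, it holds at $g_\pm$. ∎

### B. Stationary stripes

**Theorem 4.** *Let $\Sigma$ have a lateral direction, and let $2\theta>\Omega$ and $\omega<\Omega_{\rm lin}$. For all growth conditions and every $L$ there are stationary solutions with a thin stripe of different composition, although no linear mode of uniform growth is unstable.*

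Linear stability was shown in Sec. III B. To construct the stripe, note that stationarity in (3) means

$$
N(\chi):=\ln K-2\theta x=\ln(c_1/c_2).
$$

The ratio $N/x$ is positive at $\chi_*$ and near 0 and 1, and it is negative where the minimum in (4) is attained. So $N$ has three distinct zeros, which are simple because $N'''>0$. Let $\chi_b\ne\chi_*$ be one of them.

For $c=(c_1,c_2)$ near $(1,1)$ there are smooth solution branches $X_0(c)$ near $\chi_*$ and $X_1(c)$ near $\chi_b$. Set $\chi=X_1(c)$ on a stripe $U$ and $\chi=X_0(c)$ elsewhere, with all fields depending on one lateral coordinate.

The stationary form of (2) is $\ell_i\Lambda c_i+\rho_i-1=0$, where $\Lambda$ has the symbol $|\kappa|\tanh(|\kappa|L)$. For $w=(c_1-1,c_2-1)$ it reads

$$
\mathcal Mw=\mathcal R_0(w)+\mathbf 1_U\,\mathcal R_1(w).\tag{23}
$$

Here $\mathcal M$ is the linearization on the branch $X_0$. The functions $\mathcal R_0$ and $\mathcal R_1$ are smooth, and $\mathcal R_0=O(|w|^2)$.

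On the branch $X_0$ one has $x=(w_1-w_2)/(\Omega_{\rm lin}-2\theta)$ to first order. With $Z_i=\ell_i\Lambda\ge0$, this gives

$$
\frac{\det\mathcal M}{(1+Z_1)(1+Z_2)}
=\frac{\Omega_{\rm lin}-\sum_i\theta_iZ_i/(1+Z_i)}{\Omega_{\rm lin}-2\theta}
\ge\frac{\Omega_{\rm lin}-\omega}{\Omega_{\rm lin}-2\theta}>0 .
$$

So the symbol of $\mathcal M^{-1}$ is $O(1/(1+|\kappa|))$. Thus $\mathcal M^{-1}$ maps $L^2$ to $H^1$, and $H^1$ embeds in $L^\infty$.

On a fixed small ball of $H^1$, the last term of (23) has $L^2$ norm and Lipschitz constant $O(|U|^{1/2})$. For a thin enough stripe, $\mathcal M^{-1}$ applied to the right side of (23) is therefore a contraction of that ball. Its fixed point is the required solution. ∎

## VI. Conclusion

We have determined the linear instability domain of the boundary-reaction-diffusion model exactly and have found a threshold for its nonlinear stability. With $\omega=\theta+\max\{\theta,\phi\}$, three regions emerge.

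- For $\omega<\Omega$, uniform growth is globally stable under all growth conditions.
- For $2\theta>\Omega$ and $\omega<\Omega_{\rm lin}$, uniform growth is linearly stable, but striped states exist on the crystal face.
- For $\omega>\Omega_{\rm lin}$, periodic zoning exists under suitable growth conditions.

At $\chi_*=1/2$ both thresholds equal 4. Apart from its boundary, the region $\theta<2$, $\theta+\phi<4$ is therefore exactly the set of materials that cannot sustain zoning at any composition or under any growth conditions. The line obtained in Ref. [7] as a large-$\Delta$ limit of the linear theory is thus an exact nonlinear boundary.

For $\phi\le\theta$ the threshold $\Omega$ is exact at every composition once lateral variations are allowed, and linear theory can overestimate it greatly. For example, $\eta=2.4$ in (22) gives $\chi_*\approx0.032$ and $\Omega\approx6.25$, while $\Omega_{\rm lin}\approx32$.

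Several questions remain open. For $\phi>\theta$ and $\chi_*\ne1/2$ we have not decided the range $2\theta\le\Omega\le\theta+\phi\le\Omega_{\rm lin}$. Nor do we know whether the strictly 1D model has periodic solutions for $\Omega<\omega<\Omega_{\rm lin}$. The stability of the patterns of Sec. V, their continuation to large amplitude or width, and the effect of lateral adatom diffusion have not been examined.
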